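\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Shattering with Multiplicities at the Sauer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sauer, Perles and Shelah, and Vapnik and Chervonenkis showed that an $m$-rowed (0,1)-matrix with more than $\sum_{i<k}\binom mi$ distinct columns has $k$ rows on which all $2^k$ patterns occur. We show that, for fixed $k,t$ and large $m$, the same hypothesis gives $k$ such rows on which all but at most $k+1$ patterns occur at least $t$ times. In fact the exceptional patterns can be taken to have VC-dimension at most one, and this is best possible.

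Let $K_k$ be the $k\times2^k$ matrix of all patterns. Our theorem determines every matrix $B$ for which forbidding $[K_k|B]$ gives, for large $m$, exactly the same bound as forbidding $K_k$. This solves a problem studied by Anstee and Meehan and by Anstee and Nikov. We also determine the critical substructures of $K_k$ for every $k$, which was open for $k\ge5$.
\end{abstract}

\section{Introduction}

All matrices have entries $0$ and $1$, and $\ncols{A}$ is the number of columns of $A$. A matrix with distinct columns is called \emph{simple}, and we identify it with its set of columns. We write $F\prec A$, and say that $A$ contains the \emph{configuration} $F$, when some submatrix of $A$ becomes $F$ after its rows and columns are reordered. Put
$$\forb(m,F)=\max\{\ncols{A}\,:\,A\hbox{ is simple with $m$ rows and }F\nprec A\}.$$
We use $[F|G]$ for concatenation and $t\cdot F$ for $t$ copies of $F$ side by side. The $k$-rowed simple matrix with all $2^k$ columns is $K_k$. Its columns of sum $\ell$ form $K_k^\ell$, and its two constant columns are ${\bf0}_k$ and ${\bf1}_k$.

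A \emph{pattern} on a set $S$ of rows is an element of $\{0,1\}^S$. It \emph{occurs} once for each column of $A$ that restricts to it, and $S$ is \emph{shattered} if every pattern on $S$ occurs. Let
$$\sigma(m,k)=\binom m0+\binom m1+\cdots+\binom m{k-1}.$$

\begin{thm}{\rm\cite{Sa,Sh,VC}}\label{sauer}
We have $\forb(m,K_k)=\sigma(m,k)$.
\end{thm}

Does exceeding this bound force anything more than $K_k$? The problem is to determine the $k$-rowed matrices $B$ for which
\begin{equation}\label{problem}
\forb(m,[K_k|B])=\sigma(m,k)\quad\hbox{for all large }m.
\end{equation}
Anstee and Fleming \cite{AF} obtained the order of magnitude $O(m^{k-1})$ whenever $B$ omits a column of each sum. The first exact results are due to Anstee and Meehan \cite{AM}. They include the case of a single column with at least two 1's and two 0's. The closest result to ours is due to Anstee and Nikov. Let $H_k$ consist of the $2^{k-3}$ columns of $K_k$ that begin with $1100$ or $1010$.

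\begin{thm}{\rm\cite{AN}}\label{AN}
For $k\ge4$ and $t\ge1$, the matrix $B=t\cdot H_k$ satisfies \eqref{problem}.
\end{thm}

We solve the problem for every $k$ and $B$. Call a pattern \emph{$t$-rare} if it occurs fewer than $t$ times. Call a set $R$ of patterns on $k$ rows \emph{thin} if $K_2\nprec R$, that is, if $R$ has VC-dimension at most one. By Theorem~\ref{sauer}, a thin set has at most $k+1$ members.

\begin{thm}\label{main}
Let $k\ge2$ and $t\ge1$, and let $m$ be sufficiently large. Every $m$-rowed simple matrix $A$ with $\ncols{A}>\sigma(m,k)$ has a shattered $k$-set of rows on which the $t$-rare patterns form a thin set. The same conclusion holds if $K_k\prec A$ and
$$\ncols{A}>\sigma(m,k)-\frac{m}{2k^3}.$$
\end{thm}

A linear deficit of this kind also appears in \cite{AN} for the matrices of Theorem~\ref{AN}. We prove Theorem~\ref{main} in Section~\ref{proof}. The construction of Section~\ref{trees} shows that every thin set can consist of rare patterns.

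\begin{thm}\label{sharp}
Let $m\ge k\ge2$ and let $R\subseteq\{0,1\}^k$ be thin. There is an $m$-rowed simple matrix with $\sigma(m,k)+1$ columns in which the first $k$ rows form the only shattered $k$-set, and each member of $R$ occurs exactly once on those rows.
\end{thm}

The two theorems combine to give the classification.

\begin{cor}\label{classify}
Let $k\ge2$. A $k$-rowed matrix $B$ satisfies \eqref{problem} if and only if, for every thin $R\subseteq\{0,1\}^k$, some row permutation of $B$ has no column in $R$. When this condition fails, $\forb(m,[K_k|B])>\sigma(m,k)$ for every $m\ge k$.
\end{cor}

\pf Suppose the condition holds, $m$ is large and $A$ is simple with $\ncols{A}>\sigma(m,k)$. Apply Theorem~\ref{main} with $t=\ncols{B}+1$, and permute the rows of $B$ so that no column is a rare pattern. This gives $[K_k|B]\prec A$. The matching lower bound follows from Theorem~\ref{sauer}.

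If the condition fails for $R$, take the matrix of Theorem~\ref{sharp}. A copy of $[K_k|B]$ would lie on its first $k$ rows and would use some member of $R$ twice. \qed

In particular, the answer depends only on which columns appear in $B$, and not on their multiplicities. In Section~\ref{apps} we deduce that Theorem~\ref{AN} is best possible for $k=4$. For large $k$, on the other hand, $B$ may contain all but $k^{O(\log k)}$ of the $2^k$ columns.

One can also ask how much of $K_k$ may be removed without changing the bound. A \emph{critical substructure} of $K_k$ is a minimal configuration $F\prec K_k$ with $\forb(m,F)=\sigma(m,k)$ for all large $m$. Raggi \cite{Ra} found the $k$-rowed ones for every $k$, and the full list for $k=4$. The analogous list was conjectured for all $k$ (see \cite{Ra,survey}), and Li, Ma and Rong \cite{LMR} record the case $k=5$ as undetermined. A short Ramsey argument in Section~\ref{apps} proves the conjecture.

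\begin{thm}\label{critical}
For $k\ge2$, the critical substructures of $K_k$ are
$$K_k^0,\ K_k^1,\ \ldots,\ K_k^k,\quad 2\cdot{\bf0}_{k-1},\quad 2\cdot{\bf1}_{k-1}.$$
\end{thm}

\section{Repeated Decomposition}\label{decomp}

The standard induction deletes a row and splits the result into two simple matrices, one holding the distinct columns and the other holding those that now appear twice. Doing this for each row in turn produces the order-shattered sets of Anstee, R\'onyai and Sali \cite{ARS}. We use their description of these sets by polynomials, and prove the facts we need.

Fix a linear order on the rows. For distinct sets of rows $X,X'$, say that $X$ is \emph{larger} than $X'$ if the first row of $X\triangle X'$ belongs to $X$. Our polynomials are real and multilinear, with a variable $x_i$ for each row $i$, and we write $x_X=\prod_{i\in X}x_i$. The \emph{leading set} of a nonzero polynomial is the largest $X$ for which $x_X$ appears in it. For a simple matrix $A$, let $\cD(A)$ be the family of sets that are not the leading set of any polynomial vanishing on all columns of $A$.

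For a pattern $\alpha$ on $S$, put
$$\psi_\alpha=\prod_{i\in S}(x_i+\alpha_i-1).$$
This polynomial is nonzero on exactly those columns that restrict to $\alpha$. It equals $x_S$ plus a combination of monomials on proper subsets of $S$. Finally, let $A_Z$ be the simple matrix formed by the patterns that occur on a set $Z$ of rows.

\begin{lemma}\label{basic}
Let $A$ be simple.
\begin{enumerate}
\item[(a)] The family $\cD(A)$ has $\ncols{A}$ members and is closed under taking subsets. All its members are shattered.
\item[(b)] If a polynomial with leading set $X$ is nonzero on at most $e$ columns of $A$, then at most $e$ members of $\cD(A)$ contain $X$.
\item[(c)] If $X\in\cD(A)$ and $X\subseteq Z$, then $X\in\cD(A_Z)$ for the induced order on $Z$.
\end{enumerate}
\end{lemma}

\pf The monomials span the real functions on the columns of $A$. Those indexed by $\cD(A)$ are the ones not spanned by smaller monomials, so they form a basis. Suppose $p$ vanishes on $A$ and has leading set $X$, and let $i\notin X$. After replacing $x_i^2$ by $x_i$, the polynomial $x_ip$ vanishes on $A$ and has leading set $X\cup\{i\}$. If a pattern $\alpha$ on $X$ does not occur, then $\psi_\alpha$ shows that $X\notin\cD(A)$. This proves (a).

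For (b), let $A'$ consist of the columns on which the polynomial vanishes. Then $\cD(A')\subseteq\cD(A)$, the two sizes differ by at most $e$, and no member of $\cD(A')$ contains $X$. For (c), a polynomial in the variables of $Z$ that vanishes on $A_Z$ also vanishes on $A$. \qed

For a set $Y$ of rows, let $A^Y$ consist of the patterns $z$ on the other rows such that $(\gamma,z)$ is a column of $A$ for every $\gamma\in\{0,1\}^Y$. This is what the standard induction produces if the rows of $Y$ are deleted first and the repeated columns are kept each time. The next lemma gives a condition under which we can pass to $A^Y$ even when $Y$ does not come first in the order.

\begin{lemma}\label{transfer}
Let $A$ be simple and let $Y$ be a set of rows. Among the sets of rows that do not contain all of $Y$, suppose that those of size less than $k$ belong to $\cD(A)$, and that those of size $k$ are not shattered. If $X\cap Y=\emptyset$ and $X\cup Y\in\cD(A)$, then $X\in\cD(A^Y)$.
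\end{lemma}

\pf Suppose that $p$ vanishes on $A^Y$ and has leading set $X$. We can write $p=\sum_{z\notin A^Y}c_z\psi_z$, where $z$ ranges over patterns on the rows outside $Y$. For each $z\notin A^Y$ choose $\gamma_z$ such that $(\gamma_z,z)\notin A$. Then
$$\sum_{z\notin A^Y}c_z\psi_{\gamma_z}\psi_z=x_Yp+g$$
vanishes on $A$, and no monomial of $g$ is divisible by $x_Y$.

If $x_T$ appears in $g$ and $|T|\ge k$, then $T$ is not shattered. On $A$ we may therefore replace $x_T$ by a combination of monomials on proper subsets of $T$. Repeating this, we may assume that $g$ has degree less than $k$. The leading set of $x_Yp+g$ is now either $X\cup Y$ or a set appearing in $g$. In both cases it belongs to $\cD(A)$, a contradiction. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

By Theorem~\ref{sauer}, it suffices to prove the second assertion. Assume that $A$ has a shattered $k$-set, and that on no shattered $k$-set do the rare (that is, $t$-rare) patterns form a thin set. We must show that $\ncols{A}\le\sigma(m,k)-m/(2k^3)$. If $k=2$, then $\ncols{A}<4t$ and we are done. So let $k\ge3$. Throughout, $m$ is large in terms of $k$ and $t$.

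For each shattered $k$-set $S$, fix a pair $W(S)\subseteq S$ and four rare patterns on $S$ that restrict to the four different patterns on $W(S)$. Put $Q(S)=S\setminus W(S)$, and let $\cK$ be the nonempty family of all the $(k-2)$-sets $Q(S)$. These choices are made before the rows are ordered.

Given an order, write $\cD=\cD(A)$. Let $\cD_k$ be its family of $k$-sets, and let $\mu$ be the number of $(k-1)$-sets that are not in $\cD$. We will show that, for a random order, $|\cD_k|$ is much smaller than $\mu$ on average.

\begin{lemma}\label{light}
Let $S$ be a shattered $k$-set, with $Q=Q(S)$ and $W(S)=\{a,b\}$.
\begin{enumerate}
\item[(a)] At most $t$ members of $\cD$ contain $S$.
\item[(b)] If $b$ comes after all of $Q$, at most $2t$ members of $\cD$ contain $Q\cup\{a\}$.
\item[(c)] If $a$ and $b$ come after all of $Q$, at most $4t$ members of $\cD$ contain $Q$.
\end{enumerate}
\end{lemma}

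\pf Let $\psi_{ij}$ be the polynomial of the chosen rare pattern with $i$ in row $a$ and $j$ in row $b$. We apply Lemma~\ref{basic}(b) to
$$\psi_{11},\qquad \psi_{11}-\psi_{10},\qquad \psi_{11}-\psi_{10}-\psi_{01}+\psi_{00}.$$
The first has leading set $S$. In the second, every monomial is divisible by $x_a$, and the only one divisible by $x_Q$ is $x_Qx_a$. In the third, the only monomial divisible by $x_Q$ is $x_Q$. Under the stated assumptions on the order, their leading sets are $Q\cup\{a\}$ and $Q$ respectively. \qed

Every member of $\cD$ of size at least $k$ contains a member of $\cD_k$. Part (a) therefore gives, for every order,
\begin{equation}\label{count}
\ncols{A}\le\sigma(m,k)-\mu+t|\cD_k|.
\end{equation}
From now on the order $\pi$ is uniformly random, and $\bar\mu=\Ex\mu$. For each $Q\in\cK$, part (c) applies with probability at least $1/\binom k2$. When it does, at least $m-k-4t\ge m/2$ of the $(k-1)$-sets containing $Q$ lie outside $\cD$. Each $(k-1)$-set contains at most $k-1$ members of $\cK$, so
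\begin{equation}\label{gain}
\bar\mu\ge\frac{m|\cK|}{k^3}.
\end{equation}

Fix the constants
$$L=6tk^4,\qquad\delta=\frac1{6tLk^5},\qquad\eta=\frac{\delta}{24tLk^4}.$$
Call $S\in\cD_k$ \emph{late} if $Q(S)$ contains one of the last $L$ rows, and \emph{early} otherwise.

\begin{lemma}\label{early}
The expected number of early sets is at most $\bar\mu/(6t)$.
\end{lemma}

\pf Fix $Q\in\cK$. Let $G$ be the graph on the $n=m-k+2$ rows outside $Q$ whose edges are the pairs $W(S)$ with $Q(S)=Q$. List these rows from the end of the order backwards as $v_1,\ldots,v_n$, and put $V_j=\{v_1,\ldots,v_j\}$. Let $\tau$ be the least $j$ for which $V_j$ spans an edge. Let $u$ be the number of rows that come after all of $Q$. Then $u$ is independent of the list, and $\Pr(u=j)\le k/m$ for each $j$. Early sets with $Q(S)=Q$ exist only when $u\ge L$.

Suppose $u=j$. If $\tau\le j$, there are at most $4t$ such sets by Lemma~\ref{light}(c). If $\tau>j$, let $N_j$ be the set of vertices with a neighbour in $V_j$, and let $e_j$ count the edges disjoint from $V_j\cup N_j$. Every other edge meets $N_j$. By Lemma~\ref{light}(b), there are at most $2t|N_j|+e_j$ such sets. We set $|N_j|=e_j=0$ when $\tau\le j$.

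Exposing $v_{j+1}$ gives $\Ex|N_j|=(n-j)\Pr(\tau=j+1)$. Exposing $v_{j+2}$ as well gives, for $j\le n-2$,
$$\Ex e_j=\binom{n-j}2\Pr(v_{j+1}v_{j+2}\hbox{ is the only edge in }V_{j+2})
\le\frac{m^2}{2(j+1)}\Pr(\tau=j+2).$$
Indeed, for $1\le i\le j+1$, the events that $v_iv_{j+2}$ is the only edge in $V_{j+2}$ are disjoint and equally likely, and each implies $\tau=j+2$. For $j>n-2$ we have $e_j=0$. The expected number of early sets with $Q(S)=Q$ is thus at most
$$4t+\frac km\sum_{j\ge L}\left(2tm\Pr(\tau=j+1)+\frac{m^2}{2L}\Pr(\tau=j+2)\right)
\le4t+2kt+\frac{km}{2L}\le\frac{km}L.$$
Sum over $Q$ and use \eqref{gain}. \qed

For the late sets we need a lemma on hypergraphs. It uses the counting argument of Erd\H{o}s \cite{Er} for complete partite hypergraphs. A \emph{transversal} of disjoint sets $U_1,\ldots,U_d$ is a set consisting of one element of each.

\begin{lemma}\label{box}
Fix integers $r,s\ge2$ and $0<\eta\le1$, and let $m$ be large. Let $\cT\ne\emptyset$ and $\cM$ be families of $r$-subsets of an $m$-set, with $|\cM|\le|\cT|/\eta$. Suppose that each $T\in\cT$ has a chosen $(r-2)$-subset $P(T)$, and that at most $|\cT|/(\eta m^2)$ different sets are chosen. Then there are disjoint sets $Y,U_1,\ldots,U_d$, with $d=r-|Y|\ge2$ and $|U_i|=s$, such that
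\begin{enumerate}
\item[(a)] every transversal $X$ of $U_1,\ldots,U_d$ has $Y\cup X\in\cT$ and $Y\subseteq P(Y\cup X)$;
\item[(b)] every member of $\cM$ inside $Y\cup U_1\cup\cdots\cup U_d$ contains $Y$.
\end{enumerate}
\end{lemma}

\pf Let $f(Y)$ count the $T\in\cT$ with $Y\subseteq P(T)$, and let $g(Y)$ count the members of $\cM$ containing $Y$. Put $c=2^{r+2}/\eta$, and call $Y$ \emph{poor} if $g(Y)>cf(Y)$. The number of $T$ for which $P(T)$ has a poor subset is at most $2^r|\cM|/c\le|\cT|/4$. The number with $f(P(T))<\eta m^2/4$ is also at most $|\cT|/4$. Hence some $(r-2)$-set $P$ has no poor subset and has $f(P)\ge\eta m^2/4$.

Define $\varepsilon_0<\cdots<\varepsilon_{r-2}$ by
$$\varepsilon_{r-2}=\frac\eta4,\qquad\varepsilon_{j-1}=\frac{\varepsilon_j^{s^r}}{2c(2sr)^r}.$$
Take $Y\subseteq P$ minimal subject to $f(Y)\ge\varepsilon_{|Y|}m^{r-|Y|}$, and put $j=|Y|$ and $d=r-j$. For every proper subset $Y'$ of $Y$ we have $g(Y')\le c\varepsilon_{j-1}m^{r-|Y'|}$.

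Choose $d$ lists $U_1,\ldots,U_d$ of $s$ elements each, all entries being uniform and independent. A given transversal satisfies (a) with probability at least $\varepsilon_j$. Applying Jensen's inequality once for each list, all transversals do so with probability at least $\varepsilon_j^{s^d}\ge\varepsilon_j^{s^r}$. In that event the lists avoid $Y$.

A set $M\in\cM$ with $M\cap Y=Y'$ is covered by $Y$ and the lists with probability at most $(sr/m)^{r-|Y'|}$. So (b) fails with probability at most $2^r(sr)^rc\varepsilon_{j-1}=\varepsilon_j^{s^r}/2$ if $j\ge1$, and it cannot fail if $j=0$. Two entries coincide with probability at most $(sr)^2/m$. For large $m$, some choice has all the required properties. \qed

\begin{lemma}\label{late}
The expected number of late sets is at most $\bar\mu/(3t)$.
\end{lemma}

\pf Let $h=\lfloor\delta m\rfloor\ge L$, and call the last $h$ rows the \emph{tail}. Fix $i\le L$ and let $q$ be the $i$th row from the end. We count the $S\in\cD_k$ with $q\in Q(S)$.

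There are at most $m^2|\cK|$ shattered $k$-sets. Each contains both $q$ and another row of the tail with probability at most $k^2\delta/m$. By \eqref{gain}, these contribute at most $k^5\delta\bar\mu$ in expectation. It remains to bound the size of
$$\cT=\{S\setminus\{q\}\,:\,S\in\cD_k,\ q\in Q(S),\ S\setminus\{q\}\hbox{ avoids the tail}\}.$$

For $j\le h$, obtain $\pi_j$ from $\pi$ by moving $q$ to the $j$th place from the end, keeping the relative order of the other rows. Let $\cN_j$ be the family of $(k-1)$-sets that contain $q$ and are not in $\cD(A)$ for the order $\pi_j$. Each $\pi_j$ is uniformly random and has $q$ as its $j$th row from the end, so $\sum_{j\le h}\Ex|\cN_j|\le(k-1)\bar\mu$. Choose $j$ to minimize $|\cN_j|$, and write $\pi'=\pi_j$ and $\cN=\cN_j$. Then $\Ex|\cN|\le k\bar\mu/h$.

Let $\cO$ consist of the members of $\cK$, the members of $\cN$, and the $(k-1)$-sets that avoid $q$ and are not in $\cD$. Let $\cM$ consist of the $(k-1)$-sets $M$ avoiding $q$ for which $M\cup\{q\}$ contains a member of $\cO$. With $\cK_q=\{Q\in\cK:q\in Q\}$, we have
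$$|\cM|\le\Phi,\qquad\hbox{where }\Phi=\mu+m|\cN|+m|\cK|+m^2|\cK_q|.$$
Since $\Ex|\cK_q|\le k|\cK|/m$, inequality \eqref{gain} gives
$$\Ex\Phi\le\left(1+\frac{2k}\delta+k^3+k^4\right)\bar\mu\le\frac{4k^4}{\delta}\bar\mu.$$

We claim that $|\cT|\le\eta\Phi$ for every $\pi$. Suppose not, and apply Lemma~\ref{box} with $r=k-1$, $s=2t+k$ and $P(T)=Q(T\cup\{q\})\setminus\{q\}$. This is allowed because at most $|\cK_q|\le\Phi/m^2$ sets $P(T)$ arise. We obtain $Y,U_1,\ldots,U_d$. Put
$$U=U_1\cup\cdots\cup U_d,\qquad Z=Y\cup U\cup\{q\}.$$
The set $Y\cup U$ avoids the tail, so $\pi$ and $\pi'$ induce the same order on $Z$.

We check that $A_Z$ and $Y$ satisfy the hypotheses of Lemma~\ref{transfer}. First, every $O\in\cO$ inside $Z$ contains $Y$. Otherwise we could extend $O\setminus\{q\}$ by rows of $U$ to a member of $\cM$ violating Lemma~\ref{box}(b). Now let $X\subseteq Z$ with $Y\not\subseteq X$. If $|X|=k$, then $X$ is not shattered, as it would contain $Q(X)\in\cO$. If $|X|=k-1$, then $X\notin\cO$, so $X$ belongs to $\cD(A)$ for $\pi$ or for $\pi'$. Lemma~\ref{basic}(c) gives $X\in\cD(A_Z)$. Smaller sets $X$ extend by rows of $U$ to the previous case, so they also belong to $\cD(A_Z)$.

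Let $C=(A_Z)^Y$. Lemmas~\ref{basic}(c) and~\ref{transfer} now show that
\begin{equation}\label{all}
X\cup\{q\}\in\cD(C)\quad\hbox{for every transversal $X$ of }U_1,\ldots,U_d.
\end{equation}
Fix a transversal $X$ and put $S=Y\cup X\cup\{q\}$. By Lemma~\ref{box}(a), we have $W(S)\subseteq X$. Two of the four chosen rare patterns on $S$ agree in row $q$. Their restrictions $\alpha,\beta$ to $X\cup\{q\}$ are distinct. Each occurs fewer than $t$ times in $C$, because a column of $C$ extends to a column of $A$ with any prescribed pattern on $Y$.

Thus the nonzero polynomial $\psi_\alpha-\psi_\beta$ vanishes on all but at most $2t$ columns of $C$. Since $\alpha$ and $\beta$ agree in row $q$, none of its monomials is divisible by $x_X$. Its leading set therefore omits a row of $X$, and so lies in at least $s>2t$ of the sets in \eqref{all}. This contradicts Lemma~\ref{basic}(b) and proves the claim.

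Summing over $i\le L$, the expected number of late sets is at most
$$L\left(k^5\delta+\frac{4k^4\eta}\delta\right)\bar\mu=\frac{\bar\mu}{3t}.$$
\qed

\noindent{\bf Proof of Theorem~\ref{main}: }
Lemmas~\ref{early} and~\ref{late} give $t\,\Ex|\cD_k|\le\bar\mu/2$. Taking expectations in \eqref{count} and using \eqref{gain}, we obtain
$$\ncols{A}\le\sigma(m,k)-\frac{\bar\mu}2\le\sigma(m,k)-\frac m{2k^3}.$$
\qed

\section{A construction from trees}\label{trees}

Consider a tree on $\{0,1,\ldots,k\}$, rooted at $0$, in which edge $i$ joins vertex $i$ to its parent. We regard a pattern $x\in\{0,1\}^k$ as a set of edges. A \emph{root path} is a path, possibly empty, that starts at $0$. The next lemma is the familiar tree representation of a cross-free family; see for example \cite{EG}.

\begin{lemma}\label{tree}
Let $R\subseteq\{0,1\}^k$ be thin. After complementing some rows, all members of $R$ are root paths of one such tree.
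\end{lemma}

\pf We may assume that $R$ is nonempty, and complement rows so that ${\bf0}_k\in R$. Any two of the sets $R_i=\{x\in R:x_i=1\}$ are then disjoint or nested. Number the rows so that $|R_1|\ge\cdots\ge|R_k|$. Let the parent of $i$ be the largest $j$ with $1\le j<i$ and $R_i\subseteq R_j$, or $0$ if there is none. Suppose $x\in R$ has its 1's in rows $i_1<\cdots<i_n$. Then $R_{i_1}\supseteq\cdots\supseteq R_{i_n}$, and no other $R_j$ contains $x$. So the parent of $i_1$ is $0$, and the parent of $i_{a+1}$ is $i_a$ for each $a<n$. \qed

\noindent{\bf Proof of Theorem~\ref{sharp}: }
Complementing a row does not change which sets are shattered, so we may assume that $R$ consists of root paths. Let $w(x)$ be the number of vertices other than $0$ that have odd degree in $x$. In a rooted tree, each assignment of parities to the non-root vertices is realized by exactly one edge set, as one sees by working up from the leaves. Hence $\binom ki$ patterns have $w(x)=i$. Writing $|y|$ for the number of 1's in $y$, define
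$$A=\{(x,y)\in\{0,1\}^k\times\{0,1\}^{m-k}\,:\,|y|<w(x)\}\cup\{{\bf0}_m\}.$$
Then
$$\ncols{A}=1+\sum_{j<i}\binom k{k-i}\binom{m-k}j=1+\sigma(m,k).$$
The first $k$ rows are shattered. A root path has $w(x)\le1$, so it occurs on those rows exactly once.

Any other $k$-set of rows consists of a set $J$ of $k-j$ tree edges and $j\ge1$ further rows. Consider the components of the forest obtained by deleting $J$. Contracting them leaves a rooted tree with edge set $J$. We can therefore choose $\gamma\subseteq J$ with the following property: each component that avoids $0$ and has $e$ edges is incident with a number of edges of $\gamma$ congruent to $e$ modulo $2$.

Suppose $x$ agrees with $\gamma$ on $J$. In such a component, the number of vertices of odd degree in $x$ is congruent to $e$. It is not $e+1$, so it is at most $e$. The component containing $0$ has as many edges as non-root vertices. Adding over the components gives $w(x)\le j$. Thus the pattern with $\gamma$ on $J$ and 1's on the $j$ further rows does not occur in $A$. \qed

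\section{Applications}\label{apps}

\noindent{\bf Columns that can be added to $K_k$:}
The matrix $[{\bf0}_k|K_k^1]$ and its (0,1)-complement are thin. So if $B$ satisfies \eqref{problem}, each of its columns has at least two 1's and two 0's. The first case in which a column can be added is therefore $k=4$.

\begin{cor}\label{four}
A $4$-rowed matrix $B$ satisfies \eqref{problem} if and only if $B\prec t\cdot H_4$ for some $t$.
\end{cor}

\pf Regard columns of sum $2$ as edges on four vertices, so that $H_4$ is a path with two edges. A triangle and a three-edge star are both thin, and they are complementary graphs. By Corollary~\ref{classify}, the graph of $B$ must fit inside each of them, and hence inside a two-edge path. Conversely, a graph that meets every two-edge path has a matching as its complement. It then contains a $4$-cycle, which is not thin. \qed

A thin set restricts to a thin set on any four rows, so this argument also recovers Theorem~\ref{AN}. For large $k$ we can add far more. A \emph{change} in a column is a pair of consecutive entries that differ.

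\begin{cor}\label{most}
Let $B$ have $k$ rows, and suppose that each of its columns has more than $4\log_2(k+1)+5$ changes. Then $B$ satisfies \eqref{problem}. Only $k^{O(\log k)}$ of the $2^k$ columns are excluded by this condition.
\end{cor}

\pf Let $R$ be thin, and take the tree from Lemma~\ref{tree}. We use the heavy path decomposition \cite{ST}. At each vertex that has children, mark the edge to one child with the most descendants. The marked edges divide the vertices into paths. Descending an unmarked edge at least halves the size of the subtree. So a root path meets at most $\ell=1+\log_2(k+1)$ of these paths, each in an initial segment.

List the rows path by path, each from top to bottom. The 1's of a root path then form at most $\ell$ intervals. Now move the rows that were complemented to the end, preserving the order within each of the two groups, and undo the complementation. A member of $R$ has at most $2\ell$ changes within each group and at most one between them. In this order it is not a column of $B$, and Corollary~\ref{classify} applies. Finally, exactly $2\binom{k-1}i$ columns have $i$ changes. \qed

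\noindent{\bf Critical substructures:}
For $\alpha\in\{0,1\}^k$, let $W_\alpha(n)$ consist of the words in $\{0,1\}^n$ that do not have $\alpha$ as a subsequence. Read a word from the top, matching $\alpha$ greedily. Until the match is complete, at each position one of the two letters \emph{advances} it and the other does not. A word of $W_\alpha(n)$ is determined by its set of advancing positions, which can be any set of size less than $k$. Thus $\ncols{W_\alpha(n)}=\sigma(n,k)$.

\medskip
\noindent{\bf Proof of Theorem~\ref{critical}: }
If $\alpha$ has sum $\ell$, then $K_k^\ell\nprec W_\alpha(m)$. This gives the equality $\forb(m,K_k^\ell)=\sigma(m,k)$ of F\"uredi and Quinn \cite{FQ}. Taking $\alpha$ constant gives the same equality for $2\cdot{\bf0}_{k-1}$ and $2\cdot{\bf1}_{k-1}$. None of the listed configurations contains another. It remains to show that $\forb(m,F)<\sigma(m,k)$ for large $m$ whenever $F\prec K_k$ contains none of them.

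Suppose that $A$ is simple, $\ncols{A}=\sigma(m,k)$ and $F\nprec A$. No $k$-set is shattered, so $\cD(A)$ consists of all sets of size less than $k$. Colour each $k$-set of rows by a pattern that does not occur on it, read from top to bottom. For large $m$, Ramsey's theorem gives a set $Z$ of $n=2^k+2k$ rows whose $k$-subsets all have the same colour $\alpha$. Then $A_Z\subseteq W_\alpha(n)$. By Lemma~\ref{basic} we have $\ncols{A_Z}\ge\sigma(n,k)$, so $A_Z=W_\alpha(n)$. We obtain a contradiction by showing that $F\prec W_\alpha(n)$.

\medskip
\noindent{\bf Case 1:} $F$ has $k$ rows.

Then $F$ is simple and omits a column with the same sum as $\alpha$. After a row permutation it omits $\alpha$. Every other pattern occurs on the first $k$ rows of $W_\alpha(n)$.

\medskip
\noindent{\bf Case 2:} $F$ has $j<k$ rows.

A column $\beta$ appears at most $2^{k-j}$ times in $F$. Write $\beta$ in positions $2,4,\ldots,2j$, and fill every other position with the letter that does not advance. This gives a word of $W_\alpha(n)$. If it advances at most $k-2$ times, we may allow one more advance at any of the last $n-2j\ge2^k$ positions. So $\beta$ occurs often enough on rows $2,4,\ldots,2j$.

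Otherwise $j=k-1$ and $\beta=(\alpha_1,\ldots,\alpha_{k-1})$. If $\beta$ is constant, it appears only once in $F$, and one word suffices. If not, choose $i\le k-2$ with $\alpha_i\ne\alpha_{i+1}$. Change position $2i-1$ to $\alpha_i$. The match now advances at $2i-1$ instead of at $2i$, and is otherwise unchanged. This gives the second word that we need. \qed

\end{document}
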